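\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[A Converse of Palais--Smale Theory]
{On a Converse of Palais--Smale Theory and the Classification of Functions on Hilbert Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth functions on an infinite dimensional Hilbert manifold satisfy Condition (C) for some complete metric: apart from compactness conditions at the critical set, the deformation lemma is necessary and sufficient. The proof rests on a rigidity theorem which turns fiberwise homotopy equivalences into diffeomorphisms. We also obtain an Ehresmann theorem without properness, and we show that a lower bounded Morse function with Condition (C) and finite indices is determined up to diffeomorphism by its cell complex and critical values.
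\end{abstract}
\maketitle

%--------------------------------------------------------------------
\section{Introduction}
Palais and Smale carried Morse theory to Hilbert manifolds in the 1960s (see \cite{palais} and \cite{palais_smale}). Their theory starts from a function and a complete Riemannian metric, tied together by Condition (C). From this one deduces the deformation lemma and the handle decomposition. With finite indices, transversality and a locally trivial metric, Qin \cite{qin} goes on to construct compact moduli spaces of flow lines and, for a lower bounded function, a CW complex made of descending manifolds.

These deductions all run from analysis to topology, and they leave two basic questions. The deformation lemma does not mention a metric, so how much stronger is Condition (C) than its conclusion? And how much of the function does the cell complex remember? We answer both questions. In infinite dimensions, essentially nothing is lost at either step.
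\medskip

Consider first a function $f: M \to \R$ without critical points. Condition (C) makes $f$ a trivial bundle, so the inclusion of each level set in $M$ is a homotopy equivalence. In finite dimensions this consequence is strictly weaker than Condition (C) (see Example \ref{whitehead}). We prove that in infinite dimensions it already forces $f$ to be a trivial smooth bundle, and hence to satisfy Condition (C) for a suitable complete metric. In the language of Bahri \cite{bahri}, critical points at infinity which are invisible to homotopy theory can be removed by changing the metric.

We prove six theorems (see Section \ref{section_main}). The central one is Theorem \ref{converse}.

Theorem \ref{rigidity} is the tool for all the others. It says that a smooth map from a Hilbert manifold to a finite dimensional manifold is determined, up to a diffeomorphism of the source, by its restriction near the critical set and by homotopy data elsewhere. No compactness or nondegeneracy is assumed. When the target is a point, it contains the theorem of Burghelea, Kuiper, Moulis, Eells and Elworthy that homotopy equivalent Hilbert manifolds are diffeomorphic (\cite{burghelea_kuiper}, \cite{moulis} and \cite{eells_elworthy}). Theorem \ref{bundle} deduces that a submersion which is a Serre fibration is a smooth fiber bundle. The infinite dimensional Ehresmann theorems of \cite{earle_eells} and \cite{rabier} assume estimates of Palais--Smale type instead. Subsection \ref{literature} discusses the earlier work and the ideas taken from it.

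Theorem \ref{converse} characterizes the smooth functions, degenerate or not, which satisfy Condition (C) for some complete metric. Deformation properties have long been used as a weaker substitute for Condition (C) (see, e.g., \cite{corvellec}). The theorem shows that the two-sided property gives Condition (C) back. I do not know of an earlier converse of this kind. Theorem \ref{semilinear} treats semilinear functionals. For strongly indefinite ones with Fredholm Hessians, compactness of the sets of \emph{solutions} with bounded action is enough, whatever the growth of the nonlinearity.

Theorems \ref{finite_index} and \ref{infinite_index} classify Morse functions with Condition (C). For lower bounded functions with finite indices, the cell complex weighted by critical values determines the manifold and the function, and every weighted complex occurs. This is a converse to the CW theorem of \cite{qin}. When all indices and coindices are infinite, Abbondandolo and Majer \cite{abbondandolo_majer} showed that the relative indices can be prescribed by a choice of metric. We show that such a function has no invariants at all beyond its critical values with multiplicities and the homotopy type of the manifold.

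Section \ref{section_preliminaries} fixes the terminology, and Section \ref{section_main} states the theorems. Sections \ref{section_rigidity}, \ref{section_C} and \ref{section_classification} prove them in the order stated.

%--------------------------------------------------------------------
\section{Preliminaries}\label{section_preliminaries}
Let $H$ be the separable real Hilbert space of \textit{infinite} dimension. Fix an orthonormal basis. Let $H_l$ be the span of its first $l$ vectors, and let $Q_l$ be the orthogonal projection onto $H_l^{\perp}$. A Hilbert manifold is a separable metrizable $C^\infty$ manifold without boundary modeled on $H$. The letter $B$ denotes a finite dimensional manifold without boundary. Maps are continuous, and supports are closed.

We use the following standard facts. A Hilbert manifold has smooth partitions of unity and a closed smooth embedding in $H$, hence a complete metric (see \cite{eells}). A metric is complete if and only if every path $[0,1) \to M$ of finite length converges. A weak homotopy equivalence of such manifolds is a homotopy equivalence (\cite{palais2}). A smooth Fredholm map is locally proper (\cite{smale}). If a smooth map is injective on a compact set and is a local diffeomorphism at its points, then it is an open embedding near that set. Kuiper's theorem \cite{kuiper} that $GL(H)$ is contractible will be used in this form.

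\begin{theorem}\label{kuiper}
Given two Hilbert bundles with fiber $H$ over a metrizable space, every isomorphism between them over a closed subset extends to the whole space.
\end{theorem}

Let $f: M \to \R$ be smooth, with critical set $\Sigma$. Write $M_t = f^{-1}(t)$, $M_I = f^{-1}(I)$, $M^{a,b} = f^{-1}([a,b])$, $M^a = f^{-1}((-\infty,a])$ and $\Sigma_c = \Sigma \cap M_c$.
\medskip

\noindent\textbf{Condition (C):} \textit{Every sequence on which $f$ is bounded and $\|\nabla f\| \to 0$ has a convergent subsequence.}

\begin{definition}
We say $f$ satisfies Condition (C) locally if each critical point has a neighborhood such that every sequence in it with $\|\nabla f\| \to 0$ has a subsequence converging in $M$.
\end{definition}

This does not depend on the metric, since any two metrics are locally comparable. It holds whenever the Hessians at the critical points are Fredholm, because $\nabla f$ is then locally proper there.

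\begin{definition}\label{deformation_property}
We say $f$ has the deformation property at $c$ if, for each neighborhood $W$ of $\Sigma_c$, there is a neighborhood $V$ of $\Sigma_c$ such that the following holds for all sufficiently small open intervals $I \ni c$. For each $t \in I$, every compact set $K \subseteq M_I - W$ can be deformed into $M_t$ inside $M_I - V$, keeping $K \cap M_t$ fixed.
\end{definition}

Two functions $f$ and $f'$ are \textit{equivalent} if $f' \circ \Phi = f$ for some diffeomorphism $\Phi: M \to M'$. We call $f$ a Morse function if its Hessians at critical points are invertible. A critical point of value $c$ then has a \textit{Morse chart} $(u,v) \in V_- \times V_+$ in which
\[
f = c - \|u\|^2 + \|v\|^2.
\]
Each of $V_\pm$ is $H$ or some $\R^m$. The dimensions of $V_-$ and $V_+$ are the index and the coindex. The sets $\{v = 0,\ \|u\|^2 \le \epsilon\}$ are the \textit{descending disks}. The next theorem is the main result of \cite{palais}, in homotopical form.

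\begin{theorem}\label{palais}
Suppose a Morse function $f$ satisfies Condition (C) for a complete metric. Each $M^{a,b}$ contains finitely many critical points, and $f$ is a trivial bundle over each interval of regular values. For a critical value $c$ and small $\epsilon$, the union of $M_{c-\epsilon}$ and the finite dimensional descending disks of $\Sigma_c$ is a strong deformation retract of $M^{c-\epsilon,c+\epsilon}$.
\end{theorem}

Following \cite{qin}, we call $(M,f)$ a \textit{CF pair} if $f$ is a Morse function with finite indices which satisfies Condition (C) for some complete metric.

\begin{definition}
A weighted complex is a space $P = \bigcup_k P_k$ together with numbers $c_1 < c_2 < \cdots$, finite in number or tending to $+\infty$. Here $P_0 = \emptyset$, and $P_k$ is obtained by attaching finitely many finite dimensional cells to $P_{k-1}$. These cells have weight $c_k$.
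\end{definition}

\begin{definition}\label{model}
A weighted complex $P$ is a model of a CF pair $(M,f)$ if there are a map $\iota: P \to M$ with $\iota(P_k) \subseteq M^{c_k}$ and a bijection from cells to critical points with the following property. An $m$-cell of weight $c$ corresponds to a point of index $m$ and value $c$, and its characteristic map followed by $\iota$ is homotopic, as a map
\[
(D^m, \partial D^m) \longrightarrow (\{f \le c\}, \{f < c\}),
\]
to a small descending disk $u \mapsto (\eta u, 0)$ in some Morse chart at that point.
\end{definition}

%--------------------------------------------------------------------
\section{Main Results}\label{section_main}

\subsection{Rigidity}
Given $p: M \to B$ and $p': M' \to B$, a map $h: M \to M'$ is \textit{over $B$} if $p' h = p$. It is a \textit{fiberwise equivalence} if, in addition, $p^{-1}(b) \to p'^{-1}(b)$ is a weak homotopy equivalence for every $b$. Fibers may be empty.

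\begin{theorem}[Rigidity]\label{rigidity}
Let $M$ and $M'$ be Hilbert manifolds, let $p: M \to B$ and $p': M' \to B$ be smooth, and let $h: M \to M'$ be a map over $B$. Suppose $A \subseteq M$ and $A' \subseteq M'$ are closed sets whose interiors contain the critical points of $p$ and $p'$, and suppose the following hold.

(1). $h(A) = A'$, and $h$ maps an open neighborhood of $A$ diffeomorphically onto an open neighborhood of $A'$.

(2). $h$ restricts to a fiberwise equivalence $M - A \to M' - A'$.

Then, for each closed set $F \subseteq \Int A$, there is a diffeomorphism $M \to M'$ over $B$ which equals $h$ on $F$.
\end{theorem}

For $B = \R$, this shows that two arbitrary smooth functions are equivalent if and only if such $h$, $A$ and $A'$ exist.

\begin{theorem}[Fiber Bundles]\label{bundle}
For a submersion $p: E \to B$ from a Hilbert manifold, the following are equivalent.

(1). $p$ is a smooth locally trivial bundle.

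(2). $p$ is a Serre fibration.

(3). $B$ is covered by open sets $V$ such that $p^{-1}(b) \hookrightarrow p^{-1}(V)$ is a weak homotopy equivalence for all $b \in V$.

Moreover, $p$ is smoothly trivial over any open set $V$ with the property in (3).
\end{theorem}

\subsection{Condition (C)}

\begin{theorem}[Converse of the Deformation Lemma]\label{converse}
A smooth function $f$ on a Hilbert manifold satisfies Condition (C) for some complete Riemannian metric if and only if the following hold.

(1). $f$ satisfies Condition (C) locally.

(2). $\Sigma \cap M^{a,b}$ is compact for all real numbers $a < b$.

(3). $f$ has the deformation property at every $c \in \R$.
\end{theorem}

\begin{remark}
For functions with Fredholm Hessians, (1) is automatic, so the existence of such a metric depends only on the homeomorphism type of $(M, \Sigma, f)$. The theorem does not say that Palais--Smale sequences of a previously given metric converge. In general the new metric cannot be uniformly equivalent to the old one.
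\end{remark}

Suppose $H$ is continuously embedded in a Banach space $\mathcal{X}$. A \textit{semilinear functional} is a function $f(z) = \langle Lz, z \rangle + N(z)$ on $M = H$, where $L$ is bounded and self-adjoint, and $N: \mathcal{X} \to \R$ is smooth. We call $f$ \textit{rising} if there are $e_n \in H$ such that $\langle L e_n, e_n \rangle = 1$, $e_n \to 0$ weakly in $H$, and $e_n \to 0$ in $\mathcal{X}$.

\begin{theorem}[Semilinear Functionals]\label{semilinear}
Let $f$ be a semilinear functional.

(1). Suppose $f$ is rising and $I$ is an open interval of regular values. Then $M_I \to I$ is a trivial smooth bundle if and only if $M^a \hookrightarrow M^b$ is a homotopy equivalence for all $a < b$ in $I$.

(2). Suppose $f$ and $-f$ are rising and the Hessians at critical points are Fredholm. Then $f$ satisfies Condition (C) for some complete metric if and only if every $\Sigma \cap M^{a,b}$ is compact.
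\end{theorem}

Part (1) applies to the critical exponent functional $\int (|\nabla z|^2 - \lambda z^2 - z^6)$ on $H^1_0$ of a bounded domain in $\R^3$, with $\mathcal{X} = L^6$. Part (2) applies to the symplectic action on $H^{1/2}(S^1, \R^{2n})$ of any polynomial Hamiltonian with smooth periodic coefficients. In both cases the $e_n$ are normalized rapid oscillations.

\begin{example}[Finite Dimensions]\label{whitehead}
There is a function without critical points on an open subset of $\R^4$ which has the deformation property at every value, but satisfies Condition (C) for no complete metric.
\end{example}

\subsection{Classification of Morse Functions}

\begin{theorem}[Finite Indices]\label{finite_index}
(1). Every lower bounded CF pair has a model.

(2). Two lower bounded CF pairs are equivalent if and only if they have a common model.

(3). Every weighted complex is a model of a lower bounded CF pair.
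\end{theorem}

\begin{remark}
Part (1) is classical. Under the assumptions of \cite[sec.\ 3.4]{qin}, the CW complex of descending manifolds, weighted by critical values, is a model. To see this, restrict its characteristic maps to smaller and smaller concentric disks. By (2), that complex determines $M$ and $f$.
\end{remark}

\begin{theorem}[Infinite Indices]\label{infinite_index}
Let $f$ and $f'$ be Morse functions on connected Hilbert manifolds $M$ and $M'$ satisfying Condition (C) for complete metrics. Suppose all indices and coindices are infinite. Then $f$ and $f'$ are equivalent if and only if $M$ and $M'$ are homotopy equivalent and $\# \Sigma_c = \# \Sigma'_c$ for all $c$.
\end{theorem}

%--------------------------------------------------------------------
\section{Rigidity}\label{section_rigidity}

\subsection{A Remark on the Literature}\label{literature}
When $B$ is a point, relative and isotopy versions of the classification of Hilbert manifolds are given in \cite{burghelea} and \cite{bst}. The latter paper also straightens a submanifold of finite codimension, such as a single regular level set. A topological bundle theorem for fibrations with infinite dimensional fibers is due to Toru\'nczyk and West \cite{torunczyk_west}. Finite dimensional submersions are studied by Meigniez \cite{meigniez}. The difficulty in Theorem \ref{rigidity} is to treat all fibers smoothly at once, relative to an arbitrary closed set, when no local triviality is available. Theorems \ref{finite_index} and \ref{infinite_index}, where Condition (C) is given, could also be approached by the handle methods of \cite{burghelea_kuiper} and \cite{burghelea}.

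Three ideas below are borrowed. The exhaustion by tubes obtained from a Fredholm map comes from \cite{eells_elworthy} and \cite{elworthy}. The alternating construction of embeddings goes back to Brown \cite{brown} and Mazur \cite{mazur}. In Lemma \ref{cutting_exists} we make a critical set locally compact and then delete it, which is the strategy of \cite{azagra_cepedello}.

\subsection{Preparation Lemmas}
Until Subsection \ref{subsection_rigidity_proof}, $p: E \to B$ and $p': E' \to B$ are submersions from Hilbert manifolds, and $\V = \ker dp$. Primes refer to $E'$.

Choose a smooth embedding $j: E \to H$. On the bundle $(dj\, \V)^\perp$, the map $(x,v) \mapsto (p(x), j(x) + v)$ is a local diffeomorphism along the zero section, and it embeds that section. So it maps an open disk bundle diffeomorphically onto an open set $\Omega \subseteq B \times H$. The bundle projection gives a smooth fiberwise equivalence $\varpi: \Omega \to E$ with $\varpi(p(x), j(x)) = x$.

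A \textit{perturbation} of a map $u: E \to E'$ over $B$ is a map $\varpi'(p, j'u + \xi)$, where $\xi: E \to H$. It is homotopic to $u$ by means of $t\xi$. It is \textit{small} if $\|\xi\|$ is less than a prescribed positive continuous function, and \textit{relative to $F$} if $\xi|_F = 0$. By partitions of unity, if $u$ is smooth near a closed set $F$, a small perturbation relative to $F$ makes it smooth.

\begin{lemma}\label{whitehead_lemma}
Let $h: E \to E'$ be a fiberwise equivalence. Let $Y$ be metrizable, $Y_0 \subseteq Y$ closed, and $v: Y \to E'$ a map. Suppose $u_0$ maps a neighborhood of $Y_0$ to $E$, and $h u_0 = v$ there. Then there is $u: Y \to E$ such that $u = u_0$ on $Y_0$, and $hu \simeq v$ over $B$ relative to $Y_0$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the space of pairs $(x,\gamma)$, where $x \in E$ and $\gamma$ is a path in a fiber of $p'$ with $\gamma(0) = h(x)$. Define $\pi: \Pi \to E'$ by $\pi(x,\gamma) = \gamma(1)$. Its fibers are homotopy fibers of weak equivalences, so they are weakly contractible.

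Suppose $(x,\gamma)$ depends on a parameter in a disk, and $y_t$ is a homotopy of $y_0 = \gamma(1)$. Put $b_t = p'(y_t)$. For small $t$, a lift of $y_t$ is given by $x_t = \varpi(b_t, jx)$ and
\[
\gamma_t(s) = \varpi' \bigl( b_t,\ j'\gamma(s) + (1-s)(j'hx_t - j'hx) + s(j'y_t - j'y_0) \bigr).
\]
Thus $\pi$ is a Serre microfibration. By \cite[lem.\ 2.2]{weiss}, a Serre microfibration with weakly contractible fibers is a Serre fibration. Hence $\pi$ has the lifting property for all CW pairs.

The sets $\Omega'_l = \Omega' \cap (B \times H_l)$ are finite dimensional manifolds, each closed in the next. So the maps $\varpi'|_{\Omega'_l}$ have compatible lifts to $\Pi$. By a partition of unity, approximate $j'$ by a map $a$ which locally takes values in some $H_l$, so closely that the segments from $(p', j')$ to $(p', a)$ lie in $\Omega'$. Composing $(p', a)$ with the lifts, we get $k: E' \to E$ with $hk \simeq \Id$ over $B$. Since $k$ is a fiberwise equivalence, it has a right homotopy inverse too. Hence $h$ is a homotopy equivalence over $B$.

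By \cite[lem.\ 3.4]{dold}, this implies that $\pi$ has a section $\sigma$ and there is a homotopy $G_t$ from $\Id$ to $\sigma\pi$ with $\pi G_t = \pi$. Choose $\theta: Y \to [0,1]$ equal to $0$ on $Y_0$, with the support of $1 - \theta$ in the interior of the domain of $u_0$. The map $y \mapsto G_{\theta(y)}(u_0(y), \text{constant path})$, extended by $\sigma v$, is a lift of $v$. Its two components are $u$ and the homotopy.
\end{proof}

\begin{lemma}\label{germ}
Let $q: E \to H_l^\perp$ be smooth, and let $K \subseteq q^{-1}(0)$ be compact. Suppose $dq|_\V$ is surjective with finite dimensional kernel along $K$. Let $u: E \to E'$ be smooth over $B$, and let $F \subseteq E$ be closed. Suppose $u$ is injective on $F \cap K$ and is a local diffeomorphism at its points. Then two small smooth perturbations relative to $F$ make $u$ an open embedding near $K$.
\end{lemma}
\begin{proof}
Near $K$, the set $q^{-1}(0)$ is a manifold $N$ of dimension at most some $m$, and $p|_N$ is a submersion.

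Firstly, we make $u$ injective on $K$, and $du$ injective on $TN|_K$. Let $V$ be an open neighborhood of $F \cap K$ which $u$ embeds. Choose a smooth $\theta \geq 0$ which is positive on $K - V$ and is supported near $K$ and off $F$. Choose a smooth $\kappa: E \to \R^d$ which embeds a neighborhood of $K$ in $N$. Choose $n$ so that $d\varpi'|_{H_n}$ has rank greater than $2m$ along $(p, j'u)(K)$. For small affine maps $a: \R^d \to H_n$, set
\[
u_a = \varpi'(p,\ j'u + \theta \cdot (a \circ \kappa)).
\]
At a point of $K$ where $\theta = 0$, which lies in $V$, the maps $u_a$ and $u$ agree to first order. Suppose $x \in K$ and $\theta(x) > 0$. For $y \in K - \{x\}$ we can vary $a(\kappa x)$ while fixing $a(\kappa y)$. So the equation $j'u_a(x) = j'u_a(y)$ has rank greater than $2m$ in $a$. The same holds for the equation $d(j'u_a)\zeta = 0$, $0 \ne \zeta \in T_xN$, as we can vary the linear part of $a$ while fixing $a(\kappa x)$. The variables $(x,y)$ and $(x,\zeta)$ range over manifolds of dimension at most $2m$. Hence for almost every small $a$ neither equation has a solution. Replace $u$ by such a $u_a$.

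Secondly, we correct the normal derivative. For $x \in K$, put $\nu_x = T_{u(x)}E' / du(T_xN)$. Identify $T_xE / T_xN$ with $H_l^\perp$ by $dq$. Then $du$ induces $\Lambda^0_x: H_l^\perp \to \nu_x$, which is invertible on $F \cap K$. By Theorem \ref{kuiper}, there are isomorphisms $\Lambda_x$, continuous in $x \in K$, which equal $\Lambda^0_x$ on $F \cap K$. Since $du(T_xN) + \V' = TE'$, the map $H \to \nu_x$ induced by $d\varpi'$ is surjective. So $\Lambda - \Lambda^0$ lifts to a continuous family of operators $\Delta_x: H_l^\perp \to H$ vanishing on $F \cap K$.

Approximate this family on $K$ by a bounded smooth family $\Delta$ on $E$ vanishing on $F$. Since $q|_K = 0$, we can make $\Delta q$ small by cutting $\Delta$ off close to $K$. The map $\varpi'(p, j'u + \Delta q)$ equals $u$ on $K$. Its derivative there equals $du$ on $TN$ and induces a map close to $\Lambda$ on the quotient. Thus the derivative is invertible.
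\end{proof}

\subsection{A Special Case}

\begin{definition}
A smooth function $\rho$ on $E$ is a cutting function if, near each point, $d\rho$ vanishes on a smooth subbundle of finite codimension in $\V$.
\end{definition}

\begin{proposition}\label{special}
Let $\rho$ and $\rho'$ be cutting functions, and let $h: E \to E'$ be a map over $B$. Suppose $h$ maps $\{\rho < 2\}$ diffeomorphically onto $\{\rho' < 2\}$ with $\rho' h = \rho$ there, and restricts to a fiberwise equivalence $\{\rho > 1\} \to \{\rho' > 1\}$. Then some diffeomorphism $E \to E'$ over $B$ equals $h$ on $\{\rho \le 0\}$.
\end{proposition}

The proof occupies this subsection. Identify $\{\rho < 2\}$ with $\{\rho' < 2\}$ by $h$, write $\rho$ for both functions, and put $A_s = \{\rho \le s\}$.

For $0 < s \le 1$, an \textit{$s$-map} is a map over $B$, from $E$ or $E'$ to $E$ or $E'$, which is the identity on $A_s$ and maps $\{\rho > s\}$ into $\{\rho > s\}$. It is then an $s'$-map for all $s' \in (0,s)$. A map or a homotopy is \textit{admissible} if it consists of $s$-maps for one $s$. Small perturbations of an $s$-map relative to $A_{s/2}$ are homotopic to it through $s/4$-maps. In particular, every admissible map is admissibly homotopic to a smooth one.

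The map $h$ has an admissible homotopy inverse. Indeed, apply Lemma \ref{whitehead_lemma} on $\{\rho > 1\}$ with $v = \Id$ and $Y_0 = \{1 < \rho \le \frac32\}$, and extend by the identity. This gives an admissible $k: E' \to E$ with $hk \simeq \Id$ admissibly. The same argument, with $\frac54$ in place of $\frac32$, gives $h_1$ with $kh_1 \simeq \Id$. Then $kh \simeq khkh_1 \simeq kh_1 \simeq \Id$.

\begin{lemma}\label{tubes}
There are closed sets $C_n \subseteq E$ and smooth maps $q_n: E \to H_{l_n}^\perp$, and likewise for $E'$, with the following properties.

(1). $C_n \subseteq \Int C_{n+1}$, $\bigcup_n C_n = E$, and $C_n \cap A_1 = C'_n \cap A_1$.

(2). $K_n = C_n \cap q_n^{-1}(0)$ is compact, and $dq_n|_\V$ is surjective with finite dimensional kernel along $K_n$.

(3). Let $O$ be a neighborhood of $K_n$, and let $0 < s \le 1$. There is a complete smooth vector field in $\V$, supported in $\Int C_{n+1}$ and vanishing on $A_{s/2}$, whose time-one map $\tau$ satisfies $\tau(C_n) \subseteq C_n \cap (O \cup \{\rho < s\})$.
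\end{lemma}
\begin{proof}
Firstly, we construct Fredholm maps. By Theorem \ref{kuiper}, choose continuous trivializations $\Theta: \V \to H$ and $\Theta': \V' \to H$ which agree over $A_{3/2}$. Near each point there is a map $\varphi_i$ to $H$, linear in a submersion chart, with $\|d\varphi_i \Theta^{-1} - \Id\| < \frac12$. Patch these by a partition of unity to get $\varphi: E \to H$. Then $d\varphi\, \Theta^{-1} - \Id$ is the sum of an operator of norm less than $\frac12$ and one of finite rank. So $d\varphi|_\V$ is Fredholm. Construct $\varphi'$ in the same way, and patch it with $\varphi$ inside $\{\rho < \frac32\}$ so that $\varphi' = \varphi$ on $A_1$. This preserves the form of the derivative.

Secondly, we construct approximate right inverses. Near a given point, let $\mathcal{W} \subseteq \V$ be a subbundle of finite codimension on which $d\rho$ vanishes. For large $m$, $Q_m d\varphi: \mathcal{W} \to H_m^\perp$ is surjective near that point. Compose $Q_m$ with a smooth right inverse, and patch these local operators. We get a smooth family $R_x: H \to \V_x$ with $d\rho\, R = 0$, such that each point has a neighborhood on which
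\begin{equation}\label{parametrix}
Q_l\, d\varphi\, R = Q_l \quad \text{for all large } l.
\end{equation}

Call a closed set $D$ \textit{controlled} if $p(D)$ is relatively compact, $\varphi(D)$ is bounded, $(p,\varphi)|_D$ is proper, and (\ref{parametrix}) holds on $D$. Since $(p,\varphi)$ is Fredholm, each point has a controlled neighborhood. Finite unions of controlled sets are controlled.

Thirdly, we define $C_n$. Choose countably many smooth bump functions $0 \le \psi_i \le 1$, with controlled supports and with $\|d\psi_i R\|$ bounded, such that the sets $\{\psi_i > 0\}$ cover $E$ and $E'$. Around points of $A_1$, take them supported in $\{\rho < \frac32\}$, with these properties in both manifolds. Around other points, take them supported off $A_1$, and regard them as zero on the other manifold. Choose $0 < \epsilon_i < 2^{-i}$ so that $\epsilon_i \|d\psi_i R\|$ and $\epsilon_i \|d\psi_i R'\|$ are at most $2^{-i}$. Then $w = \sum \epsilon_i \psi_i$ is positive and continuous on both manifolds.

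Let $D_n$ be the union of the supports of $\psi_1, \dots, \psi_n$. Choose $l_1 < l_2 < \cdots$ so that the equality in (\ref{parametrix}) holds on $D_{n+1}$ and $D'_{n+1}$ for $l = l_n$. Define
\[
q_n = Q_{l_n} \varphi, \qquad C_n = \{ x \mid w(x) - \|q_n(x)\| \ge 2^{-n} \}.
\]
Since $\|q_n(x)\|$ decreases to $0$, we get (1). Outside $D_n$ we have $w < 2^{-n}$, so $C_n \subseteq D_n$. As $D_n$ is controlled, every sequence in $C_n$ with $q_n \to 0$ has a subsequence converging to a point of $K_n$. Together with (\ref{parametrix}), this gives (2). It also shows that $O$ contains $C_n \cap \{\|q_n\| < \eta\}$ for some $\eta > 0$.

Finally, choose a smooth $0 \le \chi \le 1$, supported in $\Int C_{n+1}$, vanishing on $A_{s/2}$, and equal to $1$ on $C_n \cap \{\rho \ge s\}$. Along the flow of $-\chi R q_n$, both $p$ and $\rho$ are constant, and
\[
\frac{d}{dt} q_n = -\chi q_n, \qquad \left| \frac{d}{dt} w \right| \le \chi \|q_n\|.
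\]
The first formula keeps a nonconstant trajectory in a compact subset of $D_{n+1}$ during any finite time, so the flow is complete. The two formulas show that $w - \|q_n\|$ does not decrease, so $C_n$ is positively invariant. On $C_n \cap \{\rho \ge s\}$, the bounded function $\|q_n\|$ decays like $e^{-t}$. A large multiple of this vector field satisfies (3).
\end{proof}

Call a set \textit{bounded} if it lies in some $C_n$ (or $C'_n$). A compact set has a bounded neighborhood. A smooth admissible map $e$ \textit{embeds $C_n$} if it is an open embedding near $C_n$, and $e(C_n)$ is closed and bounded. A \textit{push} is a diffeomorphism joined to the identity by an admissible isotopy with bounded support. Pushes form a group and preserve boundedness. The next two lemmas are symmetric in $E$ and $E'$.

\begin{lemma}\label{existence}
For each $n$, every admissible map $E \to E'$ is admissibly homotopic to one which embeds $C_n$.
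\end{lemma}
\begin{proof}
Smooth the map, and apply Lemma \ref{germ} with $K = K_n$ and $F = A_{s'}$ for a small $s' > 0$. For some $s$, we get a smooth $s$-map $g$ which embeds an open neighborhood $O$ of $K_n$. Being an $s$-map, $g$ is then an open embedding on $O \cup \{\rho < s\}$. Choose a closed neighborhood $G_1 \subseteq O$ of $K_n$ and a closed bounded neighborhood $G_2 \subseteq g(O)$ of $g(K_n)$. Put $G = G_1 \cap g^{-1}(G_2)$. Then $g$ maps closed subsets of $G$ to closed bounded sets.

Take $\tau$ from Lemma \ref{tubes} with $\tau(C_n) \subseteq C_n \cap (G \cup \{\rho < s\})$. The set $g\tau(C_n)$ is the union of $g(\tau(C_n) \cap G)$ and $\tau(C_n) \cap A_s \subseteq C'_n$. So it is closed and bounded, and $g\tau$ embeds $C_n$.
\end{proof}

\begin{lemma}\label{uniqueness}
Suppose $i: E \to E$ embeds $C_{n+1}$ and is admissibly homotopic to the identity. Then some push equals $i$ on $C_n$.
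\end{lemma}
\begin{proof}
Regard the homotopy as a map $E \times \R \to E \times \R$ over $B \times \R$, equal to $\Id$ for $t \le \frac13$ and to $i$ for $t \ge \frac23$. Let
\[
F = (A_{s'} \times \R) \cup \{t \le 0\} \cup \{t \ge 1\}
\]
for a small $s' > 0$. Smooth the map relative to $F$, and apply Lemma \ref{germ} with $K = K_n \times [0,1]$. We get an admissible homotopy $g_t$ from $\Id$ to $i$ such that $g(x,t) = (g_t(x), t)$ is an open embedding near $K$.

The time dependent vector field $g_* \partial_t - \partial_t$ is defined near $g(K)$, lies in $\V$, and vanishes on some $A_s$. Multiply it by a cutoff function equal to $1$ near $g(K)$. Since $g(K)$ is compact, we may arrange that the result has bounded support and bounded length in a complete metric. Its flow gives a push $\alpha$ equal to $i$ near $K_n$.

Thus $i_1 = \alpha^{-1} i$ embeds $C_{n+1}$ and is the identity on $O \cup A_s$, for a neighborhood $O$ of $K_n$ and some $s > 0$. Take $\tau$ as in (3) of Lemma \ref{tubes}. Then $i_1 \tau = \tau$ on $C_n$. The image under $i_1$ of the support of the vector field of $\tau$ is closed and bounded. Hence $\tau' = i_1 \tau i_1^{-1}$, extended by the identity outside $i_1(\Int C_{n+1})$, is a push. On $C_n$ we have $\tau' i_1 = i_1 \tau = \tau$. Therefore $i = \alpha \tau'^{-1} \tau$ on $C_n$.
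\end{proof}

\begin{proof}[Proof of Proposition \ref{special}]
Drop the primes on the sets $C'_n$. We construct integers $n_0 < n_1 < \cdots$ and maps $e_m$, admissibly homotopic to $h$ for even $m$ and to $k$ for odd $m$, such that $e_m$ embeds $C_{n_m+1}$ and
\[
e_m(C_{n_m+1}) \subseteq C_{n_{m+1}}, \qquad e_{m+1} e_m = \Id \ \text{ on } C_{n_m}.
\]
Lemma \ref{existence} gives $e_0$, with $n_0 = 1$. Given $e_m$, choose $n_{m+1} > n_m$ so that the inclusion holds. By Lemma \ref{existence}, choose an admissible homotopy inverse $g$ of $e_m$ which embeds $C_{n_{m+1}+1}$. Then $g e_m$ embeds $C_{n_m+1}$. By Lemma \ref{uniqueness}, it equals a push $\alpha$ on $C_{n_m}$. Set $e_{m+1} = \alpha^{-1} g$.

On $C_{n_m}$ we have $e_{m+2} = e_{m+2} e_{m+1} e_m = e_m$. So the even maps and the odd maps define smooth maps $E \to E'$ and $E' \to E$ over $B$. They are inverse to each other, and they are the identity on $A_0$.
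\end{proof}

\subsection{Existence of Cutting Functions}

\begin{lemma}\label{cutting_exists}
For disjoint closed sets $F_0, F_1 \subseteq E$, there is a cutting function $E \to [0,1]$ equal to $0$ on $F_0$ and to $1$ on $F_1$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{special} to $\varpi: \Omega \to E$, with $\rho = \rho' = 3$. Thus we may assume $E$ is open in $B \times H$. Write its points as $(b,z)$. We shall use bump functions of the form
\begin{equation}\label{bump}
\beta_i(b,z) = \lambda_i(b)\, \mu_i(\|z - a_i\|^2), \qquad 0 \le \lambda_i, \mu_i \le 1.
\end{equation}

Firstly, choose a sequence of these such that the interiors of the sets $\{\beta_i = 1\}$ cover $E$ and no support meets both $F_0$ and $F_1$. The functions $\beta_i \prod_{m<i} (1 - \beta_m)$ form a locally finite partition of unity. Summing them with coefficients $\pm 2$, we get a function $\rho_0$ equal to $-2$ on $F_0$ and to $2$ on $F_1$. Choose a unit vector $e$ outside the linear span of the $a_i$, and put
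\[
\rho_1 = \rho_0 + \frac{\langle e, z \rangle}{1 + \|z\|^2}, \qquad Z = \{ |\rho_1| \le 1,\ d\rho_1|_\V = 0 \}.
\]
Locally, the $z$-gradient of $\rho_1$ is $e/(1 + \|z\|^2)$ plus a linear combination of $z$ and finitely many $a_i$. Where it vanishes, the coefficient of $z$ is nonzero, so $z$ lies in the span of $e$ and those $a_i$. Hence the closed set $Z$ is locally compact. It misses $F_0 \cup F_1$.

Secondly, we construct a cutting function $\sigma$ equal to $1$ on $Z$ and to $0$ on $F_0 \cup F_1$. Choose a continuous $\nu: E \to [0,\infty)$ which is proper on $Z$. Cover each compact set $Z \cap \nu^{-1}[n,n+1]$ by finitely many boxes $V_i \times \{\|z - a_i\| < R_i\}$, with new centers $a_i$. Take them so small that larger closed boxes
\[
G_i = V_i' \times \{\|z - a_i\| \le 2R_i\}, \qquad \overline{V_i} \subseteq \Int V_i',
\]
lie in $\nu^{-1}(n-1,n+2) - (F_0 \cup F_1)$. The family $\{G_i\}$ is locally finite in $E$, and each member meets only finitely many others. Moving the centers slightly, we may assume they are linearly independent.

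For a finite set $S$ of indices, the map $z \mapsto (\|z - a_i\|^2)_{i \in S}$ is a submersion off the affine span of these $a_i$. That span has dimension $\#S - 1$, and the map is proper on it. So the critical values form a closed null set. Hence we can choose $t_i \in (R_i^2, 4R_i^2)$ such that $(t_i)_{i \in S}$ is a regular value for every $S$. Next choose closed intervals $J_i \subseteq (R_i^2, 4R_i^2)$ around $t_i$ such that $\prod_{i \in S} J_i$ consists of regular values whenever $\bigcap_{i \in S} G_i \ne \emptyset$. This is possible because each $i$ lies in finitely many such $S$.

In (\ref{bump}), let $\lambda_i$ equal $1$ on $V_i$ with support in $V_i'$, and let $\mu_i$ drop from $1$ to $0$ within $J_i$. Put $\sigma = 1 - \prod (1 - \beta_i)$. Given a point, let $S$ be the set of $i$ such that the point lies in $G_i$ and $\|z - a_i\|^2 \in J_i$. Near that point, $\sigma$ depends only on $b$ and the $\|z - a_i\|^2$ with $i \in S$, whose differentials are independent. So $\sigma$ is a cutting function.

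Finally, the inclusion $G - Z \hookrightarrow G$ is a fiberwise equivalence for each open $G \subseteq E$. Indeed, in a fiber, the translations which fail to move a given compact set off $Z$ form a $\sigma$-compact subset of $H$, and such a subset has empty interior. Also, small translations keep a compact subset of $G - Z$ inside $G - Z$. Applying Proposition \ref{special} to $E - Z \hookrightarrow E$ and $3\sigma$, we get a diffeomorphism $\Phi: E \to E - Z$ over $B$ which is the identity on $F_0 \cup F_1$. Now $d(\rho_1 \Phi)|_\V \ne 0$ wherever $|\rho_1 \Phi| \le 1$. Compose $\rho_1 \Phi$ with a smooth function rising from $0$ to $1$ within $[-\frac12, \frac12]$.
\end{proof}

\subsection{Proofs of Theorems \ref{rigidity} and \ref{bundle}}\label{subsection_rigidity_proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $h: U \to U'$ be the diffeomorphism in (1). It identifies the critical sets $\Sigma$ and $\Sigma'$ of $p$ and $p'$. Enlarge $F$ to a closed neighborhood of $\Sigma$ in $\Int A$. Put $E = M - \Sigma$ and $E' = M' - \Sigma'$.

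By Lemma \ref{cutting_exists}, there is a cutting function $\rho: E \to [0,3]$ equal to $0$ on $F \cap E$ and to $3$ off $\Int A$. Define $\rho' = \rho \circ (h|_U)^{-1}$ on $U' \cap E'$, and $\rho' = 3$ off $A'$. The set $\{\rho > 1\}$ is the union of the open sets $M - A$ and $U \cap \{\rho > 1\}$, and similarly in $E'$. The map $h$ is a fiberwise equivalence on each of them and on their intersection, hence on their union. Proposition \ref{special} gives a diffeomorphism $E \to E'$ over $B$ equal to $h$ on $F \cap E$. Extend it over $\Sigma$ by $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
It is standard that (1) implies (2), and that (2) implies (3) with $V$ a ball. If $V$ is as in (3), then $x \mapsto (p(x), x)$ is a fiberwise equivalence $p^{-1}(V) \to V \times p^{-1}(V)$. Apply Theorem \ref{rigidity} with $A = A' = \emptyset$.
\end{proof}

%--------------------------------------------------------------------
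\section{Condition (C)}\label{section_C}

\subsection{Preparation Lemmas}
The \textit{normalized gradient} of a metric is $X = \nabla f / \|\nabla f\|^2$, defined off $\Sigma$. Since $Xf = 1$, its trajectories are parametrized by $f$. If $X$ is bounded, their lengths over an interval $I$ tend to $0$ with the length of $I$.

In this subsection assume (1), (2) and (3) of Theorem \ref{converse}. Fix a complete metric $g_0$ on $M$. A metric on $M_I$ is \textit{good over} the open interval $I$ if it equals $g_0$ near $\Sigma \cap M_I$ and, for each compact $J \subseteq I$, paths of finite length in $M_J$ converge and Condition (C) holds on $M_J$. Given $c$, let $d$ be the $g_0$-distance to $\Sigma_c$, with $d = \infty$ if $\Sigma_c$ is empty.

\begin{lemma}\label{local_metric}
For each $c$, there is a good metric over some interval $I \ni c$.
\end{lemma}
\begin{proof}
If $\Sigma_c = \emptyset$, then $M_I$ has no critical points for small $I$, and each $M_t \hookrightarrow M_I$ is a weak equivalence by the deformation property. By Theorem \ref{bundle}, $M_I \cong I \times M_c$. The product of $dt^2$ and a complete metric on $M_c$ is good. Now assume $\Sigma_c \ne \emptyset$.

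Firstly, we make $d$ invariant on a shell. Since $\Sigma_c$ is compact, there is $\beta > 0$ such that Condition (C) holds for $g_0$ on $\{d \le 4\beta\}$. Let $V$ be given by the deformation property for $W = \{d < \beta/2\}$. Choose $\alpha > 0$ with $20\alpha < \beta$ and $\{d < 8\alpha\} \subseteq V$.

For small $I$, all critical points in $M_I$ satisfy $d < \alpha/4$, and the normalized gradient $X_0$ of $g_0$ is bounded on $M_I \cap \{\alpha/4 \le d \le 4\beta\}$. Shrink $I$ so that the trajectory through each $x \in M_I \cap \{\alpha/3 \le d \le 3\beta\}$ exists over all of $I$ and has length less than $\alpha/12$. Let $\phi_t(x)$ be its point in $M_t$. Choose a cutoff function $\chi$ equal to $1$ on $[\alpha/2, 2\beta]$ and supported in $(\alpha/3, 3\beta)$. On $M_I$ define the continuous function
\[
r = (1 - \chi(d))\, d + \chi(d)\, (d \circ \phi_c).
\]
It differs from $d$ by less than $\alpha/12$, and it is constant on every trajectory meeting $\{\alpha \le r \le \beta\}$.

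Secondly, put $E = \{r > 7\alpha\}$ and $E_t = E \cap M_t$. We claim that $E_t \hookrightarrow E$ is a weak equivalence for all $t \in I$. Let $K \subseteq E$ be compact. Move points along the trajectories of $X_0$ toward level $t$, cutting off the motion by a function of $r$ between $3\beta/4$ and $\beta$. This deforms $K$ to a compact set $K_1$ with $K_1 \cap \{r \le 3\beta/4\} \subseteq M_t$. The set $K_1 \cap \{r \ge 3\beta/4\}$ lies in $M_I - W$, so it deforms into $M_t$ inside $M_I - V \subseteq E$. This deformation fixes the points of $M_t$, so it extends to $K_1$ by the constant one. Thus $K$ deforms into $E_t$ relative to $K \cap E_t$, which proves the claim.

Thirdly, we trivialize $E^+ = \{r > \alpha\}$. By the claim, $x \mapsto (f(x), x)$ is a fiberwise equivalence $E \to I \times E$. So is the map $v: I \times E_c \to I \times E$ given by
\[
v(t,y) = \bigl( t,\ \phi_{c + \theta(r(y))(t-c)}(y) \bigr),
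\]
where $\theta$ drops from $1$ to $0$ within $[9\alpha, 10\alpha]$, and $v(t,y) = (t,y)$ for $r(y) \ge 10\alpha$. Apply Lemma \ref{whitehead_lemma} with $u_0(t,y) = \phi_t(y)$ and $Y_0 = \{r \le 8\alpha\}$. We get a fiberwise equivalence $I \times E_c \to E$ equal to $\phi_t(y)$ for $r(y) \le 8\alpha$. Extend it by that formula to a map $I \times E^+_c \to E^+$. Theorem \ref{rigidity}, with $A = \{r \le 7\alpha\}$, gives a diffeomorphism $\Phi: I \times E_c^+ \to E^+$ over $I$ such that
\[
X := \Phi_* \partial_t = X_0 \quad \text{on } \{\alpha < r \le 6\alpha\}.
\]

Finally, let $g_1 = \Phi_*(dt^2 + \gamma)$, where $\gamma$ is a complete metric on $E_c^+$. Choose smooth $\chi_0, \chi_1: M_I \to [0,1]$ as follows: $\chi_0 = 1$ for $r \le 4\alpha$ and $\chi_0 = 0$ for $r \ge 5\alpha$, while $\chi_1 = 0$ for $r \le 2\alpha$ and $\chi_1 = 1$ for $r \ge 3\alpha$. Put $g = \chi_0 g_0 + \chi_1 g_1$.

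Each passage between $r = 3\alpha$ and $r = 4\alpha$ has length at least $\alpha/2$. So a path of finite length in $M_J$ eventually stays in $\{r \le 4\alpha\}$, where $g \ge g_0$, or in $\{r \ge 3\alpha\}$, where $g \ge g_1$. In either case it converges. On $\{r \ge 2\alpha\}$, the field $X$ is $g$-bounded and $Xf = 1$, so $\|df\|_g$ is bounded away from zero. On $\{r \le 2\alpha\}$, we have $g = g_0$, and Condition (C) holds there. Thus $g$ is good.
\end{proof}

A convex combination of good metrics need not satisfy Condition (C). We avoid this problem by first making their normalized gradients agree.

\begin{lemma}\label{patch}
Let $g_1$ and $g_2$ be good over intervals containing $c$. Over each sufficiently small interval $I \ni c$, there is a good metric which equals $g_1$ near the lower end of $I$ and $g_2$ near the upper end.
\end{lemma}
\begin{proof}
Choose $\delta > 0$ with $g_1 = g_2 = g_0$ on $\{d \le \delta\}$. Let $X_i$ be the normalized gradient of $g_i$, and let $\phi^i_t$ move points along $X_i$ to level $t$. For small $I$, the field $X_i$ is $g_i$-bounded on $M_I \cap \{d \ge \delta/20\}$. So we may assume that its trajectories through $M_I \cap \{d \ge \delta/10\}$ exist over $I$ and change $\min(d,\delta)$ by less than $\delta/100$.

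Choose $b \in I$ with $b > c$, and a smooth $\mu: I \to I$ with $\mu(t) = c$ for $t \le c$ and $\mu(t) = t$ for $t \ge b$. For $x \in M_t$ with $d(x) \ge \delta/4$, put
\[
\Psi(x) = \phi^1_t\, \phi^2_{\mu(t)}\, \phi^1_c (x).
\]
This is the identity for $\delta/4 \le d \le \delta/2$, so it extends by the identity to $M_I$. It is a level preserving diffeomorphism, with inverse obtained in the same way from $\phi^1_t \phi^2_c \phi^1_{\mu(t)}$. We have $\Psi = \Id$ for $f \le c$, and $\Psi_* X_1 = X_2$ for $f > b$.

Thus $\tilde g_1 = \Psi_* g_1$ is good, and its normalized gradient is $X_2$ for $f > b$. Let $\theta$ rise from $0$ to $1$ within a compact subinterval of $I \cap (b,\infty)$. Put $g = (1 - \theta(f)) \tilde g_1 + \theta(f) g_2$. For $f > b$, off $\Sigma$, we have
\[
\|df\|_g^{-2} \le \|X_2\|_g^2 = (1-\theta) \|df\|_{\tilde g_1}^{-2} + \theta \|df\|_{g_2}^{-2}.
\]
So Condition (C) holds for $g$ on each $M_J$.

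It remains to ensure that paths of finite length converge. Add to $g$ the term $\lambda\, df^2$, where $\lambda: M_I \to [0,1]$ is smooth, vanishes for $d \le \delta/4$ and near the ends of $I$, and equals $1$ where $d \ge \delta/2$ and $0 < \theta(f) < 1$. This increases $\|df\|^{-2}$ by $\lambda$, so it preserves Condition (C). Now consider a path of finite length in $M_J$. The function $\min(d,\delta)$ converges along it. If the limit is less than $3\delta/4$, the path ends in $\{d \le 3\delta/4\}$. There $\Psi = \Id$ and the metric is at least $g_0$, so the path converges. Otherwise $\theta(f)$ converges along it. Then the metric is eventually at least $\frac13 \tilde g_1$ or at least $\frac13 g_2$, and again the path converges. In this argument $\min(d,\delta)$ may be replaced throughout by $\min(d, 0.9\delta)$, which is $1$-Lipschitz for $g$ because $\Psi = \Id$ and $g = g_0$ on $\{d \le 0.9\delta\}$; this is the function whose convergence we use.
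\end{proof}

\subsection{Proof of Theorem \ref{converse}}
\begin{proof}
Suppose Condition (C) holds for a complete metric. Then (1) and (2) are immediate. Let $d$ be the distance to $\Sigma_c$. Given $W$, choose $\beta$ with $\{d < \beta\} \subseteq W$, and put $V = \{d < \beta/2\}$. For small $I$, the normalized gradient is bounded on $M_I - V$, and its trajectories through $M_I - W$ exist over $I$ and miss $V$. They give the deformation in (3).

Conversely, assume (1), (2) and (3). By Lemma \ref{local_metric}, there are numbers $t_k$, increasing from $-\infty$ to $+\infty$, and good metrics over neighborhoods of the intervals $[t_k, t_{k+1}]$. Join them by Lemma \ref{patch} over small disjoint intervals around the $t_k$. Call the resulting metric $g$. Every real number has a neighborhood over which $g$ is good, so $g$ satisfies Condition (C).

Put $\hat g = g + df^2$. Since $\|df\|_{\hat g}^2 = \|df\|_g^2 / (1 + \|df\|_g^2)$, Condition (C) persists. Along a path of finite $\hat g$-length, $f$ converges. As $g$ is good near the limit, the path converges. So $\hat g$ is complete.
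\end{proof}

\subsection{Proof of Theorem \ref{semilinear}}

\begin{lemma}\label{raise}
Let $f$ be rising, and put $\Lambda = 1 + \sup \|e_n\|$. Let $K \subseteq M_{(a,t]}$ be compact, with $a$ finite and $K \cap \Sigma_t = \emptyset$. Then $K$ deforms into $M_t$ inside $M_{(a,t]}$, keeping $K \cap M_t$ fixed and moving points by at most $\Lambda \sqrt{t-a}$.
\end{lemma}
\begin{proof}
For $z \in K$ and $0 \le s \le s_0 = \sqrt{t-a}$, put $\gamma(z,s) = z + s(\eta \nabla f(z) + e_n)$. As $n \to \infty$, the function $f(\gamma(z,s))$ converges uniformly, together with its $s$-derivative, to
\[
G(z,s) = f(z + s\eta \nabla f(z)) + s^2.
\]
For small $\eta > 0$ we have $G > a$ and $G(z,s_0) > t$. Also $\partial_s G > 0$ wherever $G = t$. Indeed, if $f(z)$ is close to $t$, then $\|\nabla f(z)\|$ is bounded below, so the first term of $G$ has positive derivative. Otherwise $G = t$ keeps $s$ away from $0$, and $\partial_s G = 2s + O(\eta)$.

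These three properties pass to $f \circ \gamma$ for large $n$. So $f(\gamma(z,s)) = t$ has a unique solution $s(z)$, which is continuous and vanishes on $K \cap M_t$. Follow $\gamma(z,\cdot)$ up to $s(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semilinear}]
(1). Necessity is clear. For $t \in I$, Lemma \ref{raise} shows that the inclusions of $M_t$ in $M^t \cap M_I$ and in $M^t$ are weak equivalences. Suppose the inclusions of sublevel sets are equivalences. Then so is $M_t \hookrightarrow M^b \cap M_I$ for all $b > t$ in $I$, and hence so is $M_t \hookrightarrow M_I$. Apply Theorem \ref{bundle}.

(2). By Theorem \ref{converse}, it suffices to deduce the deformation property from the compactness assumption. Let $W$ contain the $\beta$-neighborhood of $\Sigma_c$ in $H$, and let $V$ be its $\beta/2$-neighborhood. For small $I$, the set $M_I - W$ has no critical points. Apply Lemma \ref{raise} to $f$ on $K \cap \{f \le t\}$, and to $-f$ on $K \cap \{f \ge t\}$. The two deformations fit together and stay in $M_I$. If $I$ is short enough, they move points by less than $\beta/2$.
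\end{proof}

\subsection{Proof of Example \ref{whitehead}}
\begin{proof}
Examples of this type are known (see \cite{meigniez}). Let $W \subseteq \R^3$ be a Whitehead manifold, that is, a contractible open set not homeomorphic to $\R^3$. Let $f$ be the last coordinate on $M = (W \times \R) \cup (\R^3 \times (0,\infty))$. All $M_t$ and $M_I$ are contractible, so $M_t$ is a strong deformation retract of $M_I$ for $t \in I$. Condition (C) for a complete metric would make $M_0 = W$ diffeomorphic to $M_1 = \R^3$.
\end{proof}

%--------------------------------------------------------------------
\section{Classification}\label{section_classification}

\subsection{Crossing a Critical Level}\label{subsection_crossing}
In a Morse chart at level $c$, put $r = \|u\|^2 + \|v\|^2$. Where $|f - c| < r$, the vector field
\[
Z(u,v) = \left( -\frac{u}{4\|u\|^2},\ \frac{v}{4\|v\|^2} \right)
\]
is defined, and it satisfies $Zf = 1$ and $Zr = 0$.

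Suppose the Morse function $f$ satisfies Condition (C) for a complete metric. Fix Morse charts at the points of $\Sigma_c$. Choose $\delta$ so that the balls $\{r \le 5\delta\}$ are disjoint and closed in $M$, and the metric is comparable with the flat one on them. Set $r = 5\delta$ outside them. Let $a = c - \epsilon$ and $b = c + \epsilon$, where $\epsilon < \delta/4$ is small and $c$ is the only critical value in $[a,b]$. Patching $Z$ with the normalized gradient where $3\delta \le r \le 4\delta$, we get a bounded vector field on $M^{a,b} \cap \{r \ge \delta\}$. Its flow gives
\begin{equation}\label{slab}
M^{a,b} \cap \{r \ge \delta\} \cong [a,b] \times (M_a \cap \{r \ge \delta\}).
\end{equation}
Let $S \subseteq M_a$ be the union of the boundaries of the descending disks.

Let $f'$ be a second such function. Suppose the points of $\Sigma_c$ and $\Sigma'_c$ are matched, with equal indices and infinite coindices. Identify the corresponding charts, and use the same $\delta$ and $\epsilon$.

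\begin{lemma}\label{crossing}
Let $\mu: M_a \to M'_a$ be a homotopy equivalence which is the identity on $S$. There is a level preserving map $h: M^{a,b} \to M'^{a,b}$ with the following properties.

(1). $h|_{M_a} \simeq \mu$ relative to $S$, and $h$ is the identity on $\{r \le 2\delta\}$.

(2). For all $t \in [a,b]$, $h$ gives homotopy equivalences $M_t \to M'_t$ and $M_t \cap \{r > \delta\} \to M'_t \cap \{r > \delta\}$.
\end{lemma}
\begin{proof}
The set $T = M_a \cap \{r \le 2\delta\}$ is the product of $S$ and a closed ball of $H$. By homotopy extension, deform $\mu$ relative to $S$ so that it is the identity on $T$. A ball of $H$ has its boundary as a strong deformation retract. So $M_a$ and $M'_a$ strongly deformation retract onto their subsets $\{r \ge 2\delta\}$. Hence we can deform $\mu$ relative to $T$ so that it maps $\{r \ge 2\delta\}$ into $\{r \ge 2\delta\}$, and this restriction is a homotopy equivalence.

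Define $h$ to be the identity on $\{r \le 2\delta\}$, and $\Id \times \mu$ on $\{r \ge 2\delta\}$ by means of (\ref{slab}). These agree on $\{r = 2\delta\}$, where both flows are generated by $Z$. Property (2) follows by gluing homotopy equivalences along this collared hypersurface.
\end{proof}

Suppose a level preserving map $h: M \to M'$ has this form on disjoint slabs around all critical values, and is a homotopy equivalence on every other level. Then $f$ and $f'$ are equivalent. Indeed, Theorem \ref{rigidity} applies with
\begin{equation}\label{blocks}
A = \bigcup_c\, \{ r \le \delta,\ |f - c| \le \epsilon/2 \},
\end{equation}
where $r$, $\delta$ and $\epsilon$ depend on the critical value $c$.

\subsection{Proof of Theorem \ref{finite_index}}
\begin{proof}
All coindices are infinite. By Theorem \ref{palais} for $-f$ and the lower bound, $M_a$ is a strong deformation retract of $M^a$ for every regular value $a$.

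(1). This is the induction in \cite[thm.\ 3.5]{milnor1}. Suppose $\iota: P_{k-1} \to M^a$ is a homotopy equivalence, with $a$ slightly below $c_k$. Lift the boundaries of the descending disks to $P_{k-1}$ up to homotopy, and attach cells along the lifts. Extend $\iota$ by the homotopies and the disks. By Theorem \ref{palais}, the induction continues.

(2). Equivalent pairs have the same models. Conversely, let $\iota: P \to M$ and $\iota': P \to M'$ be models. They match the critical points, and we use the Morse charts given by Definition \ref{model}. We construct $h$ on $M^{b_k}$ by induction, where $b_k$ is the top of the slab around $c_k$, so that
\begin{equation}\label{induction}
h\iota \simeq \iota': P_k \longrightarrow M'^{b_k}.
\end{equation}
The induction starts with the empty sublevel sets.

Put $c = c_k$. Let $Y$ be $P_k$ with a smaller open concentric disk removed from each cell of weight $c$. It deformation retracts onto $P_{k-1}$. By Definition \ref{model}, for small $\epsilon$ the map $\iota|_{P_k}$ is homotopic in $M^c$, relative to $P_{k-1}$, to a map which sends the inner disks linearly onto the descending disks and sends $Y$ into $M^a$. Here $a = c - \epsilon > b_{k-1}$. Deforming $M^a$ into $M_a$, we get such a map $\iota_1$ with $\iota_1(Y) \subseteq M_a$. Define $\iota_1'$ likewise, and identify the boundaries of the inner disks with $S$.

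Extend $h$ to $M^a$ by the product structures over $[b_{k-1}, a]$. Let $\mu_0: M_a \to M'_a$ be the resulting homotopy equivalence. By (\ref{induction}) for $k-1$, the maps $\mu_0 \iota_1$ and $\iota_1'$ are homotopic in $M'^a$ on $P_{k-1}$. Hence they are homotopic as maps $Y \to M'_a$. Restrict such a homotopy to $S$, and extend the restriction to a homotopy of $\mu_0$. It ends at a map $\mu$ which is the identity on $S$ and satisfies $\mu \iota_1|_Y \simeq \iota_1'|_Y$ relative to $S$.

Define $h$ on $M^{a,b_k}$ by Lemma \ref{crossing}. Redefine it over $[b_{k-1}, a]$ by a homotopy from $\mu_0$ to the new $h|_{M_a}$. Since $h$ is the identity on the descending disks, $h\iota \simeq h\iota_1 \simeq \iota_1' \simeq \iota'$ on $P_k$. This proves (\ref{induction}). If there is a last critical value, extend $h$ above it by the product structures. Theorem \ref{rigidity} with (\ref{blocks}) now gives the equivalence.

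(3). We adapt the elementary cobordism of \cite[thm.\ 3.12]{milnor2}. Suppose $(N,f)$ is a lower bounded CF pair with model $P_{k-1}$, starting from $N = \emptyset$. Choose $a = c_k - \epsilon$ and $b = c_k + \epsilon$ close to $c_k$, and choose $\delta > 4\epsilon$. The attaching maps of the new cells, followed by $\iota$, are homotopic in $N^a$ to disjoint smooth embeddings of spheres in $N_a$. Their normal bundles are trivial by Theorem \ref{kuiper}.

For each new $m$-cell, take the box
\[
\{ (u,v) \in \R^m \times H \mid a \le f \le b,\ r < 3\delta \}, \qquad f = c_k - \|u\|^2 + \|v\|^2.
\]
Identify its bottom with a thin tubular neighborhood of the corresponding sphere. Take these neighborhoods disjoint, and so thin that $r$, extended by $3\delta$, is continuous on $N_a$. Glue the boxes to $[a,b] \times (N_a \cap \{r > \delta\})$ by the flow of $Z$ over $\delta < r < 3\delta$. The result is Hausdorff because $r$ is continuous on it. Attach $N^a$ below and a product above, using collars with coordinate $f$.

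The new function is Morse, with one new critical point for each new cell. Patch $\partial_t$, which equals $Z$ on the overlap, with the flat normalized gradient in the boxes where $\delta/2 \le r \le \delta$. In the boxes, the resulting field is bounded outside each neighborhood of the critical points. Its flow therefore gives the deformation property at every value in $[a,b]$. By Theorem \ref{converse}, we have a CF pair. Extend $\iota$ by the above homotopies and the descending disks to get the model $P_k$.

This step does not change $N^a$. So the construction has a limit when there are infinitely many weights. The conditions of Theorem \ref{converse} are local in the value of $f$, so the limit is a CF pair with model $P$.
\end{proof}

\subsection{Proof of Theorem \ref{infinite_index}}
\begin{proof}
Necessity is clear. Fix a homotopy equivalence $\psi: M \to M'$. By Theorem \ref{palais} for $f$ and $-f$, the inclusion $M_t \hookrightarrow M$ is a homotopy equivalence for each regular $t$, and likewise for $M'$. So $\psi$ determines a homotopy class $\mu_t$ of equivalences $M_t \to M'_t$.

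At each critical value, match the critical points arbitrarily, and choose disjoint slabs as in Subsection \ref{subsection_crossing}. The components of $S$ are spheres in $H$, hence contractible, and $M'_a$ is connected. So $\mu_a$ has a representative which is the identity on $S$. Lemma \ref{crossing} defines $h$ on $M^{a,b}$. Since the slab deformation retracts onto $M_a$, this map is homotopic to $\psi|_{M^{a,b}}$ in $M'$. Thus $h|_{M_b}$ represents $\mu_b$.

Between consecutive slabs, both manifolds are products, and the maps given at the two ends are homotopic. Extend $h$ by such homotopies, and by constant homotopies over unbounded regular intervals. If there are no critical values, take $h = \Id \times \mu_0$. Theorem \ref{rigidity} with (\ref{blocks}) completes the proof.
\end{proof}

%--------------------------------------------------------------------
\begin{thebibliography}{99}

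\bibitem{abbondandolo_majer} A. Abbondandolo and P. Majer, When the Morse index is infinite, Int. Math. Res. Not. (2004), no. 71, 3839--3854.

\bibitem{azagra_cepedello} D. Azagra and M. Cepedello Boiso, Uniform approximation of continuous mappings by smooth mappings with no critical points on Hilbert manifolds, Duke Math. J. 124 (2004), 47--66.

\bibitem{bahri} A. Bahri, Critical Points at Infinity in Some Variational Problems, Pitman Res. Notes Math. 182, Longman, 1989.

\bibitem{brown} M. Brown, The monotone union of open $n$-cells is an open $n$-cell, Proc. Amer. Math. Soc. 12 (1961), 812--814.

\bibitem{burghelea} D. Burghelea, Diffeomorphisms for Hilbert manifolds and handle decomposition, Bull. Amer. Math. Soc. 76 (1970), 352--357.

\bibitem{burghelea_kuiper} D. Burghelea and N. H. Kuiper, Hilbert manifolds, Ann. of Math. 90 (1969), 379--417.

\bibitem{bst} D. Burghelea, N. C. Saldanha and C. Tomei, Results on infinite dimensional topology and applications to the structure of the critical set of nonlinear Sturm--Liouville operators, J. Differential Equations 188 (2003), 569--590.

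\bibitem{corvellec} J.-N. Corvellec, A general approach to the min-max principle, Z. Anal. Anwend. 16 (1997), 405--433.

\bibitem{dold} A. Dold, Partitions of unity in the theory of fibrations, Ann. of Math. 78 (1963), 223--255.

\bibitem{earle_eells} C. J. Earle and J. Eells, Foliations and fibrations, J. Differential Geometry 1 (1967), 33--41.

\bibitem{eells} J. Eells, A setting for global analysis, Bull. Amer. Math. Soc. 72 (1966), 751--807.

\bibitem{eells_elworthy} J. Eells and K. D. Elworthy, Open embeddings of certain Banach manifolds, Ann. of Math. 91 (1970), 465--485.

\bibitem{elworthy} K. D. Elworthy, Embeddings, isotopy and stability of Banach manifolds, Compositio Math. 24 (1972), 175--226.

\bibitem{kuiper} N. H. Kuiper, The homotopy type of the unitary group of Hilbert space, Topology 3 (1965), 19--30.

\bibitem{mazur} B. Mazur, Stable equivalence of differentiable manifolds, Bull. Amer. Math. Soc. 67 (1961), 377--384.

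\bibitem{meigniez} G. Meigniez, Submersions, fibrations and bundles, Trans. Amer. Math. Soc. 354 (2002), 3771--3787.

\bibitem{milnor1} J. Milnor, Morse Theory, Princeton University Press, 1963.

\bibitem{milnor2} J. Milnor, Lectures on the h-Cobordism Theorem, Princeton University Press, 1965.

\bibitem{moulis} N. Moulis, Sur les vari\'et\'es hilbertiennes et les fonctions non d\'eg\'en\'er\'ees, Indag. Math. 30 (1968), 497--511.

\bibitem{palais} R. S. Palais, Morse theory on Hilbert manifolds, Topology 2 (1963), 299--340.

\bibitem{palais2} R. S. Palais, Homotopy theory of infinite dimensional manifolds, Topology 5 (1966), 1--16.

\bibitem{palais_smale} R. S. Palais and S. Smale, A generalized Morse theory, Bull. Amer. Math. Soc. 70 (1964), 165--172.

\bibitem{qin} L. Qin, On moduli spaces and CW structures arising from Morse theory on Hilbert manifolds, J. Topol. Anal. 2 (2010), 469--526; arXiv:1012.3643.

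\bibitem{rabier} P. J. Rabier, Ehresmann fibrations and Palais--Smale conditions for morphisms of Finsler manifolds, Ann. of Math. 146 (1997), 647--691.

\bibitem{smale} S. Smale, An infinite dimensional version of Sard's theorem, Amer. J. Math. 87 (1965), 861--866.

\bibitem{torunczyk_west} H. Toru\'nczyk and J. West, Fibrations and bundles with Hilbert cube manifold fibers, Mem. Amer. Math. Soc. 80 (1989), no. 406.

\bibitem{weiss} M. Weiss, What does the classifying space of a category classify?, Homology Homotopy Appl. 7 (2005), 185--195.

\end{thebibliography}

\end{document}
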